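\documentclass[a4paper,11pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,aliascnt,cite}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,capitalize,noabbrev]{cleveref}
\setlist[enumerate]{leftmargin=2.6em,itemsep=0.12em,topsep=0.25em}
\newtheorem{lemma}{Lemma}[section]
\newaliascnt{theorem}{lemma}
\newtheorem{theorem}[theorem]{Theorem}
\aliascntresetthe{theorem}
\newaliascnt{proposition}{lemma}
\newtheorem{proposition}[proposition]{Proposition}
\aliascntresetthe{proposition}
\newaliascnt{corollary}{lemma}
\newtheorem{corollary}[corollary]{Corollary}
\aliascntresetthe{corollary}
\crefname{theorem}{Theorem}{Theorems}
\crefname{proposition}{Proposition}{Propositions}
\crefname{corollary}{Corollary}{Corollaries}
\numberwithin{equation}{section}
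\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\emph{#1.}\quad}

\title{Kempe equivalence of $5$-list-colorings of planar graphs\\ up to a bounded number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feghali conjectured that any two colorings of a planar graph from lists of size five are joined by Kempe changes that respect the lists. We prove this up to a bounded number of vertices. If one new color is added to every list, then any two colorings from the original lists are joined by a sequence of Kempe changes in which the new color never appears on more than $C$ vertices at once. Here $C$ is an absolute constant. The same holds for graphs with no $K_5$ minor, and for embedded graphs whose edge-width is at least a suitable multiple of the logarithm of the genus. The conjecture itself, which asks for $C=0$ in the plane, remains open.
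\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020)}: 05C15, 05C10.

\noindent\textbf{Keywords}: List coloring; Kempe equivalence; planar graphs; weak degeneracy.

\section{Introduction}\label{sec:introduction}

Throughout, graphs are finite and simple. For a vertex $v$ of $G$, we denote its neighborhood by $N_G(v)$, its closed neighborhood by $N_G[v]$ and its degree by $d_G(v)$, dropping the subscript when possible. The subgraph induced by $X$ is $G[X]$, and $G-X$ is obtained by deleting $X$. The \emph{edge-width} of a graph embedded in a surface is the length of a shortest noncontractible cycle; it is infinite if no such cycle exists.

Given a \emph{list assignment} $L$, that is, a finite set $L(v)$ of colors for each vertex $v$, an \emph{$L$-coloring} is a proper coloring $\varphi$ with $\varphi(v)\in L(v)$ for all $v$. For two colors $a,b$, an \emph{$(a,b)$-component} of $\varphi$ is a component of the subgraph induced by the vertices with these colors. A \emph{Kempe change} exchanges $a$ and $b$ on one $(a,b)$-component, and it is \emph{$L$-valid} if the colorings before and after it are $L$-colorings. Colorings joined by a sequence of $L$-valid changes are \emph{$L$-equivalent}, and the classes of this relation are the \emph{Kempe classes}. In the terminology of Cranston and Mahmoud~\cite{CM}, a graph is \emph{$L$-swappable} if it has exactly one Kempe class.

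For ordinary colorings, in which all lists coincide, the planar case has long been understood. Meyniel~\cite{Meyniel} proved that the $5$-colorings of a planar graph form one Kempe class. Las Vergnas and Meyniel~\cite{LVM} extended this to graphs with no $K_5$ minor, and proved the same for the $k$-colorings of a $(k-1)$-degenerate graph. A polynomial version of Meyniel's theorem is due to Deschamps, Feghali, Kardo\v{s}, Legrand-Duchesne and Pierron~\cite{Deschamps}. With four colors a planar graph can have arbitrarily many classes; see Mohar~\cite{Mohar}.

For list colorings, the general results require lists at least as large as the degrees, or as the bound given by degeneracy. Cranston and Mahmoud~\cite{CM} extended the degeneracy theorem to lists. They also proved that lists of size $\Delta\ge3$ suffice for a connected graph of maximum degree $\Delta$, apart from $K_{\Delta+1}$ and the triangular prism. Chakraborty, Feghali and Mahmoud~\cite{CFM} allowed lists of size $d(v)$ in $4$-connected noncomplete graphs, and Wang~\cite{Wang} did so for $3$-connected graphs other than complete graphs and the prism.

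Thomassen~\cite{Thomassen} proved that a planar graph can be colored from any lists of size five, and Voigt~\cite{Voigt} showed that four do not suffice. The proof of Thomassen's theorem is not a degeneracy argument, and the results above give no Kempe version of it. Feghali~\cite[Conjecture~1]{Feghali} proposed such a version, which would contain Meyniel's theorem: \emph{every planar graph is $L$-swappable whenever $|L(v)|\ge5$ for all $v$}.

Since planar graphs are $5$-degenerate, this holds with lists of size six. The degeneracy argument, however, places no limit on how many vertices use the sixth color. We prove that a bounded number is enough. Let $*$ be a color that belongs to no list of $L$, and put $L^*(v)=L(v)\cup\{*\}$. The \emph{defect} of an $L^*$-coloring is the number of vertices colored $*$. Thus the $L$-colorings are the $L^*$-colorings of defect zero.

\begin{theorem}\label{thm:main}
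There are absolute constants $C$ and $\kappa$ with the following property. Let $G$ have no $K_5$ minor, or let $G$ be embedded in a surface of Euler genus $g$ with edge-width greater than $\kappa\log(g+1)$. Let $|L(v)|\ge5$ for every $v\in V(G)$, and let $s\ge0$. Then any two $L^*$-colorings of $G$ of defect at most $s$ are joined by a sequence of $L^*$-valid Kempe changes in which every coloring has defect at most $s+C$.

In particular, any two $L$-colorings of a planar graph are joined by such a sequence in which at most $C$ vertices are colored outside their lists at any time.
\end{theorem}

If defect is viewed as energy, the theorem says that all energy barriers for Kempe changes are bounded, independently of the graph, its degrees and its lists. Our proof gives $C=10^9$, which we have not tried to optimize. It does not give $C=0$, so it falls short of Feghali's conjecture. We also obtain no polynomial bound on the length of the sequence.

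One obstacle to $C=0$ is that Thomassen's induction hypothesis does not imply swappability. Take a wheel with rim $v_1\cdots v_5$, give the hub the list $\{1,\dots,5\}$, and give $v_1,\dots,v_5$ the lists
\[
\{1\},\qquad\{1,2,3\},\qquad\{2,3,6\},\qquad\{4,5,6\},\qquad\{1,4,5\}.
\]
Every coloring uses $6$ on exactly one of $v_3,v_4$, since otherwise the rim exhausts the list of the hub. Both possibilities occur. No valid change moves $6$ between $v_3$ and $v_4$, because their lists share no other color. This is a variant of a construction in~\cite{CM}.

We therefore do not try to connect all colorings of a subgraph. We show that a suitable subgraph has one distinguished Kempe class, and that within this class it can follow every Kempe change made outside it. This builds on the lifting arguments of~\cite{LVM,CM}. The suitable subgraphs are described by the arc-weighted degeneracy of Zhou, Zhu and Zhu~\cite{ZZZ}, a relative of the weak degeneracy of Bernshteyn and Lee~\cite{BL}. The color $*$ is needed only to enter the distinguished class, so it remains to find such a subgraph of bounded size. Here we follow the approach of Postle and Thomas~\cite{PTdisk,PThyp} and Postle~\cite{Postle}, who obtained small subgraphs to which every coloring extends from a linear isoperimetric inequality. Wang's theorem lets us manage with a single additional color.

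\Cref{sec:preliminaries} introduces weighted graphs and the results we quote. The distinguished classes are constructed in \cref{sec:principal}. We prove the isoperimetric inequality that we need in \cref{sec:disks}, and use it to find small removable sets in \cref{sec:pockets}. \Cref{thm:main} follows in \cref{sec:main-proof}.

\section{Weighted graphs and notation}\label{sec:preliminaries}

A \emph{weighted graph} $H$ has an integer weight $f(v)$ at each vertex. A list assignment $M$ is \emph{admissible} for $H$ if $|M(v)|\ge f(v)$ for all $v$, and \emph{exact} if equality always holds. Subgraphs inherit their weights. For $X\subseteq V(H)$, we write $H\ominus X$ for the graph $H-X$ with the new weights $f(v)-|N(v)\cap X|$; this models coloring $X$ first. We abbreviate $H\ominus\{v\}$ to $H\ominus v$. For disjoint sets $X,Y$ we have $(H\ominus X)\ominus Y=H\ominus(X\cup Y)$.

We call $H$ \emph{reducible} if the following operations can turn it into an edgeless graph in which all weights are positive.
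\begin{enumerate}[label=\textnormal{(R\arabic*)}]
\item Lower one weight by $1$.
\item Choose an edge $uv$ with $f(v)\ge1$, delete it, and replace $f(u)$ by $f(u)-f(v)$.
\end{enumerate}
The graph with no vertices is reducible. Weights never increase, so they are positive throughout a successful sequence. Reducibility is the same as arc-weighted $(f-1)$-degeneracy in the sense of~\cite{ZZZ}.

If $vw$ is an edge with $f(v)=2$ and $f(w)=3$, let $H_{wv}$ be obtained from $H\ominus w$ by restoring the weight of $v$ to $2$. This models coloring $w$ first with a color outside the list of $v$.

\begin{lemma}\label{lem:reducible}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Reducibility is preserved by raising weights and by taking subgraphs.
\item If $H[X]$ and $H\ominus X$ are reducible, then so is $H$.
\item If $H_{wv}$ is reducible, then so is $H$.
\end{enumerate}
\end{lemma}

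\begin{proof}
For (a), a raised weight can be lowered again, and an operation (R2) on a missing edge can be replaced by operations (R1). For (b), reduce $H[X]$, lower all weights in $X$ to $1$, and use (R2) to delete every edge $uv$ with $v\in X$ and $u\notin X$. This leaves $H\ominus X$ together with isolated vertices of weight $1$. For (c), delete $wv$ by (R2), leaving weight $1$ at $w$, and then apply (b) with $X=\{w\}$.
\end{proof}

A nonempty weighted graph $H$ is \emph{critical} if $H\ominus X$ is not reducible for any proper subset $X$ of $V(H)$, including $X=\varnothing$.

\begin{lemma}\label{lem:critical}
If $H$ is critical, then $d(v)\ge f(v)$ for every $v$, and $H\ominus X$ is critical for every proper subset $X$. Every weighted graph that is not reducible has a connected critical induced subgraph.
\end{lemma}

\begin{proof}
The first assertion follows by taking $X=V(H)\setminus\{v\}$ in the definition, and the second is immediate. By \cref{lem:reducible}(b), a minimal induced subgraph that is not reducible is connected and critical.
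\end{proof}

A vertex is \emph{deficient} if its weight is less than $5$. A \emph{disk} is a weighted graph with all weights at most $5$ that remains planar when a new vertex $z$ is joined to all deficient vertices. Induced subgraphs of disks are disks. If $H$ is a disk and every component of $H[X]$ contains a deficient vertex, then $H\ominus X$ is a disk, as we see by contracting $X$ into $z$. In particular, $H_{wv}$ is a disk whenever $H$ is.

\begin{lemma}[\cite{ZZZ}]\label{lem:zzz}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item A disk in which all weights are at least $3$ is reducible.
\item A connected graph weighted by its degrees is reducible unless each of its blocks is a complete graph or a cycle.
\end{enumerate}
\end{lemma}

Part (a) is the version of Thomassen's theorem proved in~\cite{ZZZ}: a plane graph with weight $3$ on its outer cycle and weight $5$ elsewhere is reducible. To pass to a disk with at least three vertices, add $z$, triangulate, delete $z$, and use \cref{lem:reducible}(a). Smaller disks are trivial.

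\begin{theorem}[\cite{Wang}]\label{thm:wang}
If $G$ is $3$-connected and is neither complete nor the triangular prism, then $G$ is $L$-swappable whenever $|L(v)|\ge d_G(v)$ for all $v$.
\end{theorem}

Fix distinct colors $a,b$. Two finite sets $A,A'$ of colors are \emph{$(a,b)$-similar} if $|A|=|A'|$ and $A\setminus\{a,b\}=A'\setminus\{a,b\}$. Two list assignments are $(a,b)$-similar if their lists are similar at every vertex. The same term applies to colorings, which we regard as assignments of one-element sets.

\begin{lemma}\label{lem:similar}
The following hold for $(a,b)$-similarity.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Two similar proper colorings differ on a union of $(a,b)$-components. If both are $L$-colorings, swapping these components one at a time gives a sequence of $L$-valid changes.
\item Similar sets $A,A'$ have similar subsets of each size from $0$ to $|A|$.
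\item If $A,A'$ are similar and $B,B'$ are similar, then $A\setminus B$ and $A'\setminus B'$ have similar subsets of size at least $|A|-|B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Similar colorings have the same $(a,b)$-components, and on each component they are equal or opposite. This gives (a). For (b), take any subset of $A$, and take from $A'$ the same colors outside $\{a,b\}$ and equally many colors of $\{a,b\}$.

For (c), the sets $A\setminus B$ and $A'\setminus B'$ agree outside $\{a,b\}$. Each contains at least
\[
j=\max\bigl\{0,\ |A\cap\{a,b\}|-|B\cap\{a,b\}|\bigr\}
\]
colors of $\{a,b\}$. Keep exactly $j$ of these in each set, together with all other colors. The resulting sets are similar and have size at least $|A|-|B|$.
\end{proof}

We shall use the following consequence of (a) without further comment. Fix a proper coloring outside a set $X$, and remove from each list in $X$ the colors of the neighbors outside $X$. Then a valid Kempe change for the reduced lists on $X$ is also a Kempe change of the whole graph.

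\section{A principal Kempe class}\label{sec:principal}

\begin{theorem}\label{thm:principal}
Let $H$ be a reducible weighted graph. One can choose a Kempe class $\cK(M)$ of $M$-colorings for every admissible list assignment $M$ so that the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $M(v)\subseteq M'(v)$ for all $v$, then $\cK(M)\subseteq\cK(M')$.
\item If $M$ and $M'$ are $(a,b)$-similar, then some coloring in $\cK(M)$ is $(a,b)$-similar to some coloring in $\cK(M')$.
\end{enumerate}
\end{theorem}

We call $\cK(M)$ the \emph{principal class}. As the wheel in \cref{sec:introduction} shows, it need not be the only class.

\begin{proof}
We first show that it suffices to choose the classes for exact assignments, subject to (ii). Suppose this has been done, and let $M$ be admissible. Any two exact subassignments of $M$ are joined by a sequence of exact subassignments in which each step replaces one color $a$ by another color $b$ in one list. Consecutive assignments are $(a,b)$-similar, so their classes contain similar colorings. These colorings are $M$-equivalent by \cref{lem:similar}(a). Hence the classes of all exact subassignments of $M$ lie in one Kempe class of $M$-colorings, which we take as $\cK(M)$.

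Property (i) is then immediate. Similar admissible assignments have similar exact subassignments by \cref{lem:similar}(b), so (ii) holds in general.

We now use induction on the number of operations needed to reduce $H$. If $H$ is edgeless, all $M$-colorings are equivalent, and (ii) follows from \cref{lem:similar}(b) with subsets of size one. Otherwise, let $H'$ be the result of the first operation, and let $\cK'$ be a choice of classes for $H'$. If the operation is (R1), every assignment admissible for $H$ is admissible for $H'$, and we use $\cK'$.

Suppose the operation is (R2), deleting $uv$ and lowering $f(u)$ by $f(v)$. For an exact assignment $M$ on $H$, let $M^\circ$ be obtained by replacing $M(u)$ with $M(u)\setminus M(v)$. This assignment is admissible for $H'$. Every $M^\circ$-coloring of $H'$ is an $M$-coloring of $H$. Two such colorings that differ by a Kempe change in $H'$ are similar, and hence are $M$-equivalent in $H$. Thus $\cK'(M^\circ)$ is contained in one Kempe class of $M$-colorings of $H$; let this be $\cK(M)$.

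Finally, let $M_1,M_2$ be similar exact assignments on $H$. By \cref{lem:similar}(c), $M_1^\circ$ and $M_2^\circ$ have similar subassignments that are admissible for $H'$. Properties (ii) and (i) for $H'$ give similar colorings in $\cK'(M_1^\circ)$ and $\cK'(M_2^\circ)$. This proves (ii) for exact assignments on $H$.
\end{proof}

Now let $H$ be any weighted graph, and let $Y\subseteq V(H)$ be such that $H\ominus(V(H)\setminus Y)$ is reducible. Fix principal classes for this reducible graph. Let $M$ assign a list of size at least $f(v)$ to each $v\in Y$. For a proper coloring $\chi$ of $H-Y$, with arbitrary colors, define
\[
M_\chi(v)=M(v)\setminus\{\chi(u):u\in N(v)\setminus Y\}\qquad(v\in Y).
\]
A \emph{principal extension} of $\chi$ is an extension to $H$ whose restriction to $Y$ belongs to $\cK(M_\chi)$. Every $\chi$ has a principal extension, and any two are joined by $M_\chi$-valid changes on $Y$.

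\begin{corollary}\label{cor:lift}
Suppose $\chi'$ is obtained from $\chi$ by one Kempe change in $H-Y$. Then every principal extension of $\chi$ is joined to every principal extension of $\chi'$ by Kempe changes in $H$. These can be chosen so that each intermediate coloring respects $M$ on $Y$ and agrees with $\chi$ or $\chi'$ outside $Y$.
\end{corollary}

\begin{proof}
Let the change use colors $a,b$. For each $v\in Y$, start with two copies of $M(v)$ and apply \cref{lem:similar}(c) once for each $u\in N(v)\setminus Y$, with $B=\{\chi(u)\}$ and $B'=\{\chi'(u)\}$. This gives similar subsets of $M_\chi(v)$ and $M_{\chi'}(v)$ of size at least $f(v)-|N(v)\setminus Y|$. By \cref{thm:principal}, $\chi$ and $\chi'$ therefore have $(a,b)$-similar principal extensions $\theta$ and $\theta'$.

Move from the given extension of $\chi$ to $\theta$ by changes on $Y$. Pass to $\theta'$ by \cref{lem:similar}(a), and finish by changes on $Y$. The vertices on which $\chi$ and $\chi'$ differ lie in a single $(a,b)$-component of $\theta$, so they all change in the same step.
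\end{proof}

\section{An inequality for critical disks}\label{sec:disks}

\begin{theorem}\label{thm:disk}
Every critical disk $H$ satisfies
\[
|E(H)|+\sum_{v\in V(H)}\bigl(5-f(v)\bigr)-3|V(H)|>\frac{|V(H)|}{80}.
\]
\end{theorem}

Inequalities of this kind were proved for list coloring by Postle and Thomas~\cite{PTdisk} and for correspondence coloring by Postle and Smith-Roberge~\cite{PS}. We need one for reducibility, so we include a proof. It is a potential argument in the style of~\cite{KY,PTdisk}. The left side above corresponds to the deficiency of~\cite{PTdisk}, and the use of a proper critical subgraph in \cref{sec:minimal} also follows that paper.

\subsection{The potential}

Call a vertex \emph{marked} if it has weight $2$ and degree at least $3$. Let $m(H)$ be the number of marked vertices, and put
\[
\Psi(H)=80|E(H)|+\sum_{v\in V(H)}\bigl(139-76f(v)\bigr)+m(H).
\]
For weights $0,1,2,3$, the terms of the sum are $139,63,-13,-89$, respectively. We have $139-76f(v)=76(5-f(v))-241$, and in a disk $m(H)\le\sum_v(5-f(v))$. Hence $\Psi(H)+|V(H)|$ is at most $80$ times the left side in \cref{thm:disk}. It therefore suffices to prove that
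\begin{equation}\label{eq:goal}
\Psi(H)\ge120\qquad\text{for every critical disk }H.
\end{equation}

Consider an edge $xu$ with $x\in X$ and $u\notin X$. It contributes $80$ to $\Psi(H)$. In $\Psi(H\ominus X)$ it raises the term of $u$ by $76$, and it may cause $u$ to be marked. A vertex marked in $H[X]$ is marked in $H$, and so is a vertex marked in $H\ominus X$ that has no neighbor in $X$. Consequently
\begin{equation}\label{eq:split}
\Psi(H)\ge\Psi(H[X])+\Psi(H\ominus X).
\end{equation}
If $v$ is marked in $H$ and exactly $\nu$ of its neighbors are marked in $H\ominus v$, the same count gives
\begin{equation}\label{eq:marked}
\Psi(H)\ge\Psi(H\ominus v)-12+4d(v)-\nu.
\end{equation}

Now let $vw$ be an edge with $f(v)=2$ and $f(w)=3$. In passing to $H_{wv}$, the edge $wv$ is removed without changing the weight of $v$, and every other edge at $w$ is counted as before. Thus
\begin{equation}\label{eq:save}
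\Psi(H)\ge\Psi(H_{wv})-89+80+3\bigl(d(w)-1\bigr).
\end{equation}
Likewise, for every induced subgraph $K$ of $H_{wv}$,
\begin{equation}\label{eq:part}
\Psi\bigl(H[V(K)\cup\{w\}]\bigr)\ge\Psi(K)-89.
\end{equation}

\subsection{A minimal counterexample}\label{sec:minimal}

Suppose \eqref{eq:goal} fails, and let $H$ be a counterexample with the fewest vertices. A critical disk with one vertex has weight at most $0$ and potential at least $139$. Hence $|V(H)|\ge2$.

\proofpart{Vertices of small weight}
Let $X$ be a nonempty proper subset of $V(H)$ consisting of deficient vertices. Then $H\ominus X$ is a smaller critical disk, so \eqref{eq:split} gives $\Psi(H[X])<0$. A single vertex of weight at most $1$ has potential at least $63$. Hence all weights are at least $2$. By \cref{lem:critical}, all degrees are at least $2$, and $|V(H)|\ge3$. An edge whose ends have weight $2$ has potential $54$, so the vertices of weight $2$ form an independent set $S$.

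\proofpart{Saving a color}
Let $D$ be a critical disk with at most $|V(H)|$ vertices, and let $vw$ be an edge of $D$ whose ends have weights $2$ and $3$, respectively. We claim that
\begin{equation}\label{eq:dichotomy}
D_{wv}\text{ is critical},\qquad\text{or}\qquad\Psi(D)\ge151.
\end{equation}
By \cref{lem:reducible}(c), the disk $D_{wv}$ is not reducible. Let $K$ be a connected critical induced subgraph of it, and suppose $K\ne D_{wv}$. Then $X=V(K)\cup\{w\}$ is a proper subset of $V(D)$.

By \cref{lem:zzz}(a), $K$ has a deficient vertex. That vertex is deficient in $D$ or is adjacent to $w$. Thus every component of $D[X]$ contains a deficient vertex of $D$, and $D\ominus X$ is a critical disk. Both $K$ and $D\ominus X$ are smaller than $H$. By \eqref{eq:split} and \eqref{eq:part},
\[
\Psi(D)\ge(120-89)+120=151,
\]
which proves \eqref{eq:dichotomy}.

\proofpart{There is no marked vertex}
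Suppose $v$ is marked, and define $\nu$ as in \eqref{eq:marked}. Since $\Psi(H\ominus v)\ge120>\Psi(H)$, we have $4d(v)-\nu<12$. As $d(v)\ge3$, it follows that $\nu\ge1$. Thus some neighbor $w$ of $v$ has weight $3$ and degree at least $4$ in $H$. By \eqref{eq:dichotomy}, $H_{wv}$ is critical. Now \eqref{eq:save} gives
\[
\Psi(H)\ge120-89+80+9=120,
\]
a contradiction. Hence every vertex of $S$ has degree exactly $2$.

\proofpart{Completion}
The independent set $S$ is a proper subset of $V(H)$, so $H\ominus S$ is a critical disk. By \cref{lem:zzz}(a), it has a vertex $w$ of weight at most $2$. In $H$, this vertex has weight $f(w)\in\{3,4,5\}$ and has at least $f(w)-2$ neighbors in $S$.

Choose one such neighbor $v$ and a set $X$ of $f(w)-3$ others, and put $D=H\ominus X$. This is a critical disk in which $w$ has weight $3$, while $v$ has weight $2$ and degree $2$. In $D_{wv}$, the vertex $v$ has weight $2$ and degree $1$, so $D_{wv}$ is not critical. Hence $\Psi(D)\ge151$ by \eqref{eq:dichotomy}. Since $|X|\le2$, inequality \eqref{eq:split} yields
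\[
\Psi(H)\ge-26+151>120.
\]
This contradiction proves \eqref{eq:goal}, and with it \cref{thm:disk}.\hfill$\square$

\section{Small removable sets}\label{sec:pockets}

Let $G$ be an unweighted graph and let $X\subseteq V(G)$. We write $G_k\langle X\rangle$ for the graph $G[X]$ with weights $k-|N(v)\setminus X|$. The set $X$ is \emph{$k$-removable} in $G$ if $G_k\langle X\rangle$ is reducible. It is \emph{free} in $G$ if it is $6$-removable and $G[X]$ is $M$-swappable for every assignment $M$ admissible for $G_6\langle X\rangle$. The empty set is free.

A \emph{pocket} is a nonempty set $X$ such that $G_5\langle X\rangle$ is a disk. Equivalently, $G[X]$ remains planar when a new vertex $z$ is joined to all vertices of $X$ that have a neighbor outside $X$. Put
\[
\pi_G(X)=|\{e\in E(G):e\text{ has an end in }X\}|-3|X|.
\]
This is the left side of \cref{thm:disk} for $G_5\langle X\rangle$. Hence
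\begin{equation}\label{eq:pocket}
\pi_G(X)>|X|/80\quad\text{if $X$ is a pocket with no nonempty $5$-removable subset.}
\end{equation}
From now on, let $C=10^9$.

\begin{proposition}\label{prop:small}
Suppose $G$ has a pocket $X$ with $\pi_G(X)\le|X|/160$. Then there are nonempty sets $Y\subseteq Z\subseteq V(G)$ such that $|Z|\le C$, the set $Y$ is $5$-removable in $G$, and $Z$ is free in $G$.
\end{proposition}

The proposition follows from \cref{lem:shrink,lem:nested} below.

\subsection{Shrinking a pocket}

We use Miller's separator theorem~\cite{Miller}; see also~\cite{AST}. It states that a plane triangulation with $n$ vertices has a cycle of length at most $\sqrt{8n}$ with at most $2n/3$ vertices strictly on each side.

\begin{lemma}\label{lem:shrink}
If $G$ has a pocket $X$ with $\pi_G(X)\le|X|/160$, then it has a pocket $X'$ with $|X'|\le C$ and $\pi_G(X')\le|X'|/80$.
\end{lemma}

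\begin{proof}
We may assume $|X|>C$. Call a pocket $P$ \emph{good} if
\[
\pi_G(P)\le\frac{|P|}{160}+50\sqrt{|P|}.
\]
We show that a good pocket $P$ of size $p>C$ properly contains a good pocket of size at least $p/4$. Starting from $X$, we then reach a good pocket $X'$ with $C/4<|X'|\le C$. Since $C/4>8000^2$, we have $50\sqrt{|X'|}\le|X'|/160$, as required.

Add $z$ to $G[P]$ as in the definition of a pocket, and add edges to obtain a triangulation on $p+1$ vertices. Let $Q$ be the vertex set of a cycle given by Miller's theorem, and let $A,B$ be its two sides. Then $|Q|\le3\sqrt p$, and each side has at least $(p+1)/3-3\sqrt p\ge p/4$ vertices. A side that does not contain $z$ is a pocket of $G$: contracting $Q$ to one vertex gives the required planar graph.

Suppose first that $z\notin Q$, say $z\in B$. Every edge of $G$ with an end in $A$ belongs to the planar graph $G[A\cup Q]$. Therefore $\pi_G(A)\le3|Q|\le9\sqrt p\le18\sqrt{|A|}$, and $A$ is good.

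Now suppose $z\in Q$. No edge joins $A$ to $B$, so $\pi_G(A)+\pi_G(B)\le\pi_G(P)+3|Q|$. Also $|A|+|B|\ge p-3\sqrt p\ge0.98p$. One side thus has at least $0.49p$ vertices, which gives $\sqrt{|A|}+\sqrt{|B|}\ge1.2\sqrt p$. It follows that
\begin{align*}
\pi_G(A)+\pi_G(B)&\le\frac{p}{160}+59\sqrt p\le\frac{|A|+|B|}{160}+60\sqrt p\\
&\le\frac{|A|+|B|}{160}+50\sqrt{|A|}+50\sqrt{|B|}.
\end{align*}
Hence $A$ or $B$ is good.
\end{proof}

\subsection{Using the sixth color}

The next lemma is a form of the extension lemma of Cranston and Mahmoud~\cite{CM}.

\begin{lemma}\label{lem:union}
If $Z$ is free in $G$ and $W$ is free in $G-Z$, then $Z\cup W$ is free in $G$.
\end{lemma}

\begin{proof}
Put $H=G_6\langle Z\cup W\rangle$. Then $H[W]=(G-Z)_6\langle W\rangle$ and $H\ominus W=G_6\langle Z\rangle$, so $H$ is reducible by \cref{lem:reducible}(b). Let $M$ be admissible for $H$. The $M$-colorings of $H[W]$ form one Kempe class. Since $Z$ is free, every extension of one of them to an $M$-coloring of $H$ is principal on $Z$. \Cref{cor:lift}, with $Y=Z$, now shows that $H$ is $M$-swappable.
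\end{proof}

\begin{lemma}\label{lem:nested}
Let $X$ be a pocket of $G$ with $\pi_G(X)\le|X|/80$. Then there are nonempty sets $Y\subseteq Z\subseteq X$ such that $Y$ is $5$-removable and $Z$ is free in $G$.
\end{lemma}

\begin{proof}
Let $Z$ be a maximal subset of $X$ that is free in $G$. Put $G'=G-Z$, $K=X\setminus Z$ and $q=\pi_{G'}(K)$. By \cref{lem:union}, no nonempty subset of $K$ is free in $G'$. A single vertex of degree at most $5$ is free, so $d_{G'}(v)\ge6$ for all $v\in K$.

\proofpart{The set $K$ has at most $30q$ vertices}
This is clear if $K$ is empty, so assume it is not. For $v\in K$, let $t(v)$ be the number of its neighbors outside $X$, and put $x(v)=d_{G'}(v)-6+t(v)$. Then $x(v)\ge t(v)\ge0$, and counting edges gives
\[
\sum_{v\in K}x(v)=2q,\qquad |E(G[K])|=3|K|+q-\sum_{v\in K}t(v)\ge3|K|-q.
\]
Suppose $|K|>30q$. Some $v\in K$ then has $x(v)=0$, so $|K|\ge7$. The planar graph $G[K]$ can be made into a triangulation by adding at most $q$ edges. Call $v\in K$ \emph{bad} if $x(v)>0$ or $v$ is an end of an added edge.

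If $x(v)>0$, the closed neighborhood of $v$ in $G[K]$ has at most $7+x(v)\le8x(v)$ vertices. There are at most $2q$ other bad vertices, and each has a closed neighborhood of size $7$. Together these neighborhoods cover at most $16q+14q<|K|$ vertices. Hence there is a vertex $v\in K$ such that $W=N_{G'}[v]$ is contained in $K$ and has no bad vertex.

Every vertex of $W$ has degree $6$ in $G'$, so the weights of $G'_6\langle W\rangle$ are its degrees. No added edge has an end in $W$, so $G[W]$ has a spanning wheel with hub $v$. Thus $G[W]$ is a $3$-connected planar graph on seven vertices; in particular, it is neither complete nor the prism. By \cref{lem:zzz}(b) and \cref{thm:wang}, $W$ is free in $G'$. This contradiction shows that $|K|\le30q$.

\proofpart{Finding $Y$}
If $Z$ were empty, then $\pi_G(X)=q\ge|X|/30$, contrary to the hypothesis. So $Z$ is nonempty. Every component of $G[K]$ has a neighbor outside $X$, because a planar graph has a vertex of degree at most $5$. We may therefore contract $K$ into $z$, and see that $Z$ is a pocket. Moreover,
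\[
\pi_G(Z)=\pi_G(X)-q\le\frac{|X|}{80}-\frac{|K|}{30}\le\frac{|Z|}{80}.
\]
By \eqref{eq:pocket}, $Z$ has a nonempty $5$-removable subset $Y$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

It remains to find an initial pocket and to carry out the induction. For the first step we quote two structural results.

Wagner's theorem~\cite{Wagner} states that an edge-maximal graph with no $K_5$ minor and at least four vertices is built from plane triangulations and copies of the Wagner graph by pasting along edges and triangles. The Wagner graph is $3$-regular.

Postle and Thomas~\cite{PThyp} call a family of nonempty embedded graphs \emph{hyperbolic} if there is a constant $c$ with the following property. Whenever a closed curve bounds an open disk and meets a graph of the family only in vertices, $k$ times in total, the open disk contains no vertex or at most $c(k-1)$ vertices. The family is \emph{closed under curve cutting} if it is preserved by cutting the surface along a simple closed curve disjoint from the graph and capping the resulting holes. They prove that for a hyperbolic family closed under curve cutting there is a constant $\kappa$ such that every member embedded in a surface of Euler genus $g$ has a noncontractible cycle of length at most $\kappa\log(g+1)$.

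\begin{lemma}\label{lem:initial}
There is a constant $\kappa$ such that every nonempty graph $G$ satisfying either hypothesis of \cref{thm:main} has a pocket $X$ with $\pi_G(X)\le|X|/160$.
\end{lemma}

\begin{proof}
Suppose first that $G$ has no $K_5$ minor. A vertex $v$ of degree at most $3$ is a pocket with $\pi_G(\{v\})\le0$, so assume there is none. Apply Wagner's theorem to an edge-maximal supergraph of $G$ on the same vertex set with no $K_5$ minor. Choose a leaf piece $P$ of the decomposition, attached to the rest along a clique $S$, with $X=V(P)\setminus S$ nonempty. Here $|S|\in\{2,3\}$, or $S=\varnothing$ if there is only one piece.

All neighbors of $X$ lie in $P$. Hence $P$ is not the Wagner graph, and so it is planar. Contracting $S$ shows that $X$ is a pocket, and Euler's formula gives
\[
\pi_G(X)\le3|S|-6-\binom{|S|}{2}\le0.
\]

For the second hypothesis, let $\cF$ be the family of all nonempty embedded graphs that have no pocket $X$ with $\pi_G(X)\le|X|/160$. Membership does not depend on the embedding, so $\cF$ is closed under curve cutting. Let $G\in\cF$, and let a closed curve meet $G$ in $k$ points, all vertices, and bound an open disk whose vertex set $X$ is nonempty.

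Cutting along the curve gives a simple plane graph on $|X|+k$ vertices that contains every edge with an end in $X$. This graph has at most $3(|X|+k)-3$ edges, so $\pi_G(X)\le3(k-1)$. Contracting the boundary to a point shows that $X$ is a pocket. Consequently $|X|<160\pi_G(X)\le480(k-1)$. Thus $\cF$ is hyperbolic, and the theorem of Postle and Thomas supplies $\kappa$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Take $C=10^9$ and the constant $\kappa$ of \cref{lem:initial}. Both hypotheses on $G$ pass to induced subgraphs. We use induction on $|V(G)|$, the empty graph being trivial.

By \cref{lem:initial,prop:small}, there are nonempty sets $Y\subseteq Z$ such that $Y$ is $5$-removable, $Z$ is free and $|Z|\le C$. Give every vertex of $G$ weight $5$, and define principal extensions to $Y$ using the lists $L$. A principal extension therefore never uses $*$ on $Y$.

Let $\varphi$ and $\psi$ be $L^*$-colorings of defect at most $s$. Choose principal extensions $\varphi_0$ and $\psi_0$ of their restrictions to $G-Y$.

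The colorings $\varphi$ and $\varphi_0$ agree outside $Z$. Removing the colors of the neighbors outside $Z$ from the lists $L^*$ leaves an assignment on $Z$ that is admissible for $G_6\langle Z\rangle$. Since $Z$ is free, $\varphi$ and $\varphi_0$ are joined by $L^*$-valid changes that affect only $Z$. Every coloring in this sequence has defect at most $s+|Z|\le s+C$. The same argument joins $\psi$ to $\psi_0$.

By induction, the restrictions of $\varphi$ and $\psi$ to $G-Y$ are joined by $L^*$-valid changes through colorings $\chi_0,\dots,\chi_r$ of defect at most $s+C$. Applying \cref{cor:lift} to each step joins $\varphi_0$ to $\psi_0$; if $r=0$, they already lie in the same principal class on $Y$. Each coloring in the lifted sequence respects $L$ on $Y$ and agrees with some $\chi_i$ outside $Y$. It is therefore an $L^*$-coloring of defect at most $s+C$.

Concatenating the three sequences joins $\varphi$ to $\psi$ as required.
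\end{proof}

\end{document}
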